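\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\Unif}{\mathsf{Unif}}
\newcommand{\proll}{p_{\mathsf{rolling}}}

\title{A Short Proof of the Coverage Guarantee\\ for Rolling Conformal Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rolling conformal prediction (rolling-CP) compares a test point with each observation in a data stream, using a model trained only on that observation's predecessors. Cheng, Liang and Barber, who introduced the method, proved that its coverage is at least $1-2\alpha$ for exchangeable data, however the models are trained.

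We give a short and elementary proof of their theorem. We assign the $n+1$ data points to $n+1$ numbered seats, and index the comparisons by seat instead of by time. Seat $a$ then carries a test of level $a/(n+1)$, and the guarantee follows from Markov's inequality applied to a majority vote among these tests. The argument allows ties, and uses no stochastic orders, coupling theorems or recursions. It also recovers their finite-sample refinement and, in a few more lines, their convex ordering theorem.
\end{abstract}

\section{Introduction}

Many predictive models are trained in one pass over a data stream, and change with every observation. Conformal prediction \citep{vovk2005} is usually calibrated against one fixed model, and its validity then has a one-line explanation: the rank of the test point is uniformly distributed.

\citet{cheng2026} recently showed that a guarantee survives when the model keeps changing. Their method, rolling-CP, has coverage at least $1-2\alpha$ for any exchangeable stream and any training procedure. The rank argument does not apply directly, since every model orders the data differently. Their general proof is instead an induction in the decreasing convex order, built on results about couplings and comonotone sums.

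It is therefore natural to ask: \emph{Can the validity of rolling-CP be explained by uniformly distributed ranks after all?} We show that it can. The single rank of the classical argument is replaced by $n+1$ ranks, each exactly uniform, and the factor of two is the usual cost of a majority vote.

\subsection{Setting and background}

Fix $n\geq 1$ and $\alpha\in(0,1)$, and write $[m]=\{1,\dots,m\}$. The data $Z_1,\dots,Z_{n+1}$ take values in a measurable space $\mc{Z}$, and $Z_{n+1}$ is the test point. Let $Z_{<i}=(Z_1,\dots,Z_{i-1})$. For $i\in[n]$, the model available just before time $i$ is described by a measurable score function $s_i:\mc{Z}\times\mc{Z}^{i-1}\to\R$. The prediction set of \citet{cheng2026} is
\begin{equation}\label{eqn:rolling}
\textbf{Rolling-CP:}\qquad
\mc{C}_n=\left\{z\in\mc{Z}\ :\ \sum_{i=1}^n\ind\{s_i(z;Z_{<i})>s_i(Z_i;Z_{<i})\}<(1-\alpha)(n+1)\right\}.
\end{equation}
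Define
\[
N=\sum_{i=1}^n\ind\{s_i(Z_{n+1};Z_{<i})\leq s_i(Z_i;Z_{<i})\},\qquad d=\lfloor\alpha(n+1)\rfloor .
\]
At $z=Z_{n+1}$ the sum in~\eqref{eqn:rolling} equals $n-N$. Since $N$ is an integer,
\begin{equation}\label{eqn:miscover}
Z_{n+1}\notin\mc{C}_n\quad\Longleftrightarrow\quad N+1\leq\alpha(n+1)\quad\Longleftrightarrow\quad N\leq d-1 .
\end{equation}

\paragraph{Background: reduction to a shuffled list.}
We use a standard reduction. Applying an independent, uniformly random permutation to exchangeable data leaves their law unchanged. By conditioning on the unpermuted data, it therefore suffices to prove a bound on the probability or expectation of a function of $N$ in the case
\begin{equation}\label{eqn:shuffle}
Z_i=z_{\pi(i)},\qquad\text{with $z_1,\dots,z_{n+1}\in\mc{Z}$ fixed and $\pi$ a uniformly random permutation of $[n+1]$.}
\end{equation}
We call the labels $j\in[n+1]$ \emph{items}; different items may have equal values $z_j$. Item $\pi(i)$ \emph{arrives} at time $i$, and $\pi(n+1)$ is the \emph{test item}.

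\subsection{The seating construction}\label{sec:seating}

Work in the setting~\eqref{eqn:shuffle}, and take $n+1$ seats, numbered $1,\dots,n+1$ and initially free. In each round $i=1,\dots,n+1$, do the following.
\begin{enumerate}
\item Sort the items $j$ that have not yet arrived by decreasing current score $s_i(z_j;Z_{<i})$, breaking ties by the label $j$. Place them in this order in the free seats, starting from the lowest-numbered one.
\item Item $\pi(i)$ arrives and \emph{takes} its seat permanently. The other seats remain free.
\end{enumerate}
Round $i$ begins with $n+2-i$ waiting items and equally many free seats. In the last round there is one of each, so no score is needed. Every seat is taken in exactly one round, and so for each $a\in[n+1]$ we can define
\[
T_a=\text{the seat of the test item in the round in which seat $a$ is taken.}
\]
The seating is only a device for the analysis, and plays no part in computing $\mc{C}_n$.

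\paragraph{Organization and preview of main results.}
Section~\ref{sec:example} gives an example, and Section~\ref{sec:related} discusses earlier work. In Section~\ref{sec:marginal} we show that every $T_a$ is uniform on $[n+1]$, and that miscoverage forces $T_a\leq a$ for a majority of the seats $a=1,\dots,2d-1$. This proves
\[
\P(Z_{n+1}\in\mc{C}_n)\geq 1-2\alpha .
\]
Section~\ref{sec:cvx} obtains the convex ordering theorem from the same construction, and Section~\ref{sec:discussion} concludes.

\subsection{Example of the construction}\label{sec:example}

\begin{example}[Five items]
Let $n=4$, and suppose that items $A,B,C,D,E$ arrive in this order, so that $E$ is the test item. The table shows one possible seating, with no tied scores. The arriving item is boxed, and a dot marks a seat taken in an earlier round.
\[
\begin{array}{c|ccccc|c}
\text{Round} & \text{Seat }1 & \text{Seat }2 & \text{Seat }3 & \text{Seat }4 & \text{Seat }5 & \text{Recorded}\\ \hline
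1 & C & E & \boxed{A} & B & D & T_3=2\\
2 & \boxed{B} & D & \cdot & E & C & T_1=4\\
3 & \cdot & E & \cdot & D & \boxed{C} & T_5=2\\
4 & \cdot & \boxed{D} & \cdot & E & \cdot & T_2=4\\
5 & \cdot & \cdot & \cdot & \boxed{E} & \cdot & T_4=4
\end{array}
\]
The arriving item outscores $E$ in rounds $2$ and $4$, so $N=2$. These are the rounds in which seats $1$ and $2$ are taken, and these are exactly the seats with $T_a>a$.
\end{example}

\subsection{Related work}\label{sec:related}

Theorems~\ref{thm:marginal} and~\ref{thm:cvx} below are due to \citet{cheng2026}, and to our knowledge the only previous proofs are the three in their paper. The first (their Section~2.1) is restricted to i.i.d.\ data without ties. It sorts the conditional probabilities of the $n$ comparisons, and applies the pigeonhole principle and Markov's inequality. The second (their Section~2.2 and Appendices~A.1 and~D.2) is fully general. It proves Theorem~\ref{thm:cvx} by induction, using a coupling characterization of the decreasing convex order and the extremality of comonotone sums, and then applies the factor-two bound for p*-values \citep{wang2024}. The third (their Appendices~A.2 and~D.1) treats exchangeable data without ties. It shows that the ranks of the arrivals among the remaining points are independent, selects $k$ comparisons by an adaptive rule, and evaluates this rule by solving a recursion in $(n,k)$.

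The third proof is the closest to ours. Its sequential ranks are, up to a shift by one, the Lehmer code \citep{lehmer1960} of the order in which our seats are taken. In our language, its rule selects the first $k$ arrivals that take one of the seats $1,\dots,k+1$. Our closing pigeonhole and Markov step, including the choice of $2d-1$ comparisons, follows their first and third proofs. What we add is the seating and the uniformity of $T_a$ (Lemma~\ref{lem:uniform}). Together these replace the independence argument, the selection rule and the recursion, and they handle ties at no extra cost.

Two other ingredients are classical. Bounding the error of a majority vote among dependent tests by Markov's inequality is standard; see \citet{ruger1978}, \citet{cherubin2019}, and \citet{gasparin2024}, who allow unequal levels. The inequality in Section~\ref{sec:cvx} is the Bernoulli case of the fact that comonotone sums are largest in the convex order \citep{meilijson1979}. We prove both directly in the form we need.

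Finally, distribution-free inference with orderings chosen from previously revealed data goes back at least to \citet{fraser1951}. For the jackknife+, the $1-2\alpha$ guarantee comes from a tournament argument \citep{barber2021}, and \citet{gasparin2026} proves the analogue of Theorem~\ref{thm:cvx} by counting. Those arguments use symmetric leave-one-out scores, which rolling-CP does not have.

\section{Main results}

We now prove the two theorems. Neither proof relies on any result cited above.

\subsection{Marginal coverage guarantee}\label{sec:marginal}

We state the guarantee together with its finite-sample refinement, which \citet{cheng2026} record in a remark in their Section~2.2.

\begin{theorem}[Marginal coverage; \citealp{cheng2026}]\label{thm:marginal}
If $Z_1,\dots,Z_{n+1}$ are exchangeable, then for all score functions $s_1,\dots,s_n$ and all $\alpha\in(0,1)$, the set~\eqref{eqn:rolling} satisfies
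\[
\P(Z_{n+1}\notin\mc{C}_n)\ \leq\ \frac{(2d-1)_+}{n+1}\ \leq\ \left(2\alpha-\frac{1}{n+1}\right)_+,
\qquad\text{where } d=\lfloor\alpha(n+1)\rfloor .
\]
In particular, $\P(Z_{n+1}\in\mc{C}_n)\geq 1-2\alpha$.
\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:marginal}.}
Assume~\eqref{eqn:shuffle}, and seat the items as in Section~\ref{sec:seating}. Suppose that seat $a$ is taken in round $i$ and that $T_a>a$. Then $i\leq n$, and in this round the test item is sorted after the arriving item, so $s_i(Z_{n+1};Z_{<i})\leq s_i(Z_i;Z_{<i})$. Different seats are taken in different rounds, and hence
\begin{equation}\label{eqn:count}
\#\{a\in[n+1]: T_a>a\}\leq N .
\end{equation}
The only distributional fact we need is the following.

\begin{lemma}\label{lem:uniform}
For every $a\in[n+1]$, we have $T_a\sim\Unif([n+1])$.
\end{lemma}

If $d=0$, miscoverage is impossible by~\eqref{eqn:miscover}, and if $2d-1>n+1$, the claimed bound exceeds one. In all other cases, consider the seats $a=1,\dots,2d-1$. If $Z_{n+1}\notin\mc{C}_n$, then by~\eqref{eqn:miscover} and~\eqref{eqn:count} at most $d-1$ of them have $T_a>a$, so at least $d$ of them have $T_a\leq a$. By Markov's inequality and Lemma~\ref{lem:uniform},
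\[
\P(Z_{n+1}\notin\mc{C}_n)\leq\frac1d\sum_{a=1}^{2d-1}\P(T_a\leq a)=\frac1d\sum_{a=1}^{2d-1}\frac{a}{n+1}=\frac{2d-1}{n+1}.
\]
The second inequality in the theorem holds because $d\leq\alpha(n+1)$. \qed

\paragraph{Proof of Lemma~\ref{lem:uniform}.}
For $i\in[n]$, let $\sigma_i$ be the seat taken in round $i$, and let $\tau_i$ be the seat of the test item in that round. Condition on $\pi(1),\dots,\pi(i-1)$. This fixes $\sigma_1,\dots,\sigma_{i-1}$ and the placement of the waiting items in round $i$, while $(\pi(i),\pi(n+1))$ is a uniformly random ordered pair of distinct waiting items. So $(\sigma_i,\tau_i)$ is a uniformly random ordered pair of distinct free seats.

As this holds in every round, $\sigma_1,\dots,\sigma_i,\tau_i$ are distributed as successive draws without replacement from $[n+1]$. In particular, $(\sigma_i,\tau_i)$ is unconditionally uniform over the $n(n+1)$ ordered pairs of distinct seats. Now let $b\neq a$. If $T_a=b$, then seat $a$ is not taken in the last round, so
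\[
\P(T_a=b)=\sum_{i=1}^n\P(\sigma_i=a,\ \tau_i=b)=\frac{n}{n(n+1)}=\frac{1}{n+1}.
\]
This leaves probability $\frac{1}{n+1}$ for $T_a=a$. \qed

\begin{remark}[Where the factor of two arises]
The events $\{T_a\leq a\}$ for $a\in[2d-1]$ are tests whose average level is $d/(n+1)\leq\alpha$, and miscoverage requires a majority of them to reject. If the score function never changes, then no item ever changes seats, and every $T_a$ equals the rank $R$ of the test item. In that case~\eqref{eqn:count} reads $R-1\leq N$, so miscoverage implies $R\leq d$, which has probability at most $\alpha$. This is the classical argument.
\end{remark}

\subsection{Convex ordering}\label{sec:cvx}

\citet{cheng2026} derive their coverage guarantee from a stronger statement about
\[
\proll=\frac{1+N}{n+1},
\]
namely that it is dominated by a discrete uniform variable in the decreasing convex order. This also follows from~\eqref{eqn:count} and Lemma~\ref{lem:uniform}.

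\begin{theorem}[Convex ordering; \citealp{cheng2026}]\label{thm:cvx}
Let $U\sim\Unif([n+1])$. If $Z_1,\dots,Z_{n+1}$ are exchangeable, then for all score functions $s_1,\dots,s_n$ and every nonincreasing convex $f:\R\to\R$,
\[
\E\left[f(\proll)\right]\leq\E\left[f\left(\frac{U}{n+1}\right)\right].
\]
\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:cvx}.}
Again assume~\eqref{eqn:shuffle}. Write $f_u=f(\frac{u}{n+1})$ and $c_a=f_a-f_{a+1}$. By convexity $c_1\geq\dots\geq c_n$, and by telescoping,
\begin{equation}\label{eqn:telescope}
f_u=f_{n+1}+\sum_{a=1}^n c_a\ind\{u\leq a\}\qquad\text{for all }u\in[n+1].
\end{equation}
Let $W=\#\{a\in[n]:T_a\leq a\}$, so that $N\geq n-W$ by~\eqref{eqn:count}. Then
\[
f(\proll)=f_{1+N}\leq f_{n+1-W}=f_{n+1}+\sum_{a=n+1-W}^{n}c_a\leq f_{n+1}+\sum_{a=1}^n c_a\ind\{T_a\leq a\}.
\]
The first inequality holds because $f$ is nonincreasing. The second holds because the sum of the $W$ smallest $c_a$ is at most the sum of any $W$ of them. By Lemma~\ref{lem:uniform}, replacing each $T_a$ by $U$ does not change the expectation of the right-hand side. After this replacement, the right-hand side equals $f_U$ by~\eqref{eqn:telescope}. \qed

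\section{Discussion}\label{sec:discussion}

We have shown that the coverage guarantee for rolling-CP follows from sampling without replacement and one use of Markov's inequality. In their Appendix~C.2, \citet{cheng2026} observe that they see no direct way to obtain the guarantee by averaging p-values. The proof above does merge p-values, but by voting: each $T_a/(n+1)$ is a valid p-value, and is tested at its own level $a/(n+1)$.

We have not revisited their results on training-conditional coverage, stability or distribution drift. Their stability results assume i.i.d.\ data, whereas the seating needs only exchangeability. Since the factor of two disappears when the test item keeps its seat, bounds on how far it moves might extend those results to exchangeable streams. A second question concerns sharpness. \citet{cheng2026} show that the factor of two cannot be improved as $n\to\infty$, and the joint law of $T_1,\dots,T_{n+1}$ may help to identify the exact worst case at finite $n$.

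\end{document}
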